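\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}

\def\Proof{\noindent{\it Proof -- }}
\def\KK{{\mathbb K}}
\def\NN{{\mathbb N}}
\def\ZZ{{\mathbb Z}}
\def\SG{{\mathfrak S}}
\def\DD{{\sf D}}
\def\Lie{{\rm Lie}}
\def\Sym{{\bf Sym}}
\def\Hh{{\mathcal H}}
\def\ca{{\rm ca}}
\def\Des{\operatorname{Des}}

\title[The refined Catalan idempotents]{A telescoping sum for the refined Catalan idempotents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of a theorem of Menous, Novelli and Thibon: the Catalan Lie
idempotent has a refinement with $n$ parameters, in which the coefficient of each
monomial is a multiplicity-free sum of Poincar\'e-Birkhoff-Witt basis elements and,
up to a scalar, a Lie idempotent of the descent algebra. We sort the basis elements
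by the number of closing brackets following each letter, and compute the coefficient
of any permutation in the sum of each class by one telescoping sum. The theorem
follows by summing over rearrangements.
\end{abstract}

\maketitle

{\small\tableofcontents}

\section{Introduction}

A Lie idempotent is an element of the group algebra $\KK\SG_n$ which projects the
noncommutative polynomials of degree $n$ onto the Lie polynomials. It can be written
as a combination of permutations, and one sees on this form whether it lies in the
descent algebra. It can also be written as a combination of brackets, and one sees on
that form that it lies in the Lie module $\Lie(n)$. The difficulty is to pass from one
form to the other.

A convenient basis of $\Lie(n)$ is the Poincar\'e-Birkhoff-Witt (PBW) basis of
Salvatore and Tauraso \cite{ST}. It consists of the \emph{admissible} bracketings of
the letters $1,\ldots,n$: in each bracket $[P,Q]$, the least letter must occur in $P$
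and the greatest in $Q$. Adding up the admissible bracketings of a given shape, one
obtains elements $C_T$ indexed by the plane trees with $n$ vertices.

The Catalan idempotents $D_n(a,b)$ were defined in \cite{MNT13} by their coefficients
on descent classes, and their PBW expansion was found in \cite{FMNT} with the help of
quadri-algebras. Menous, Novelli and Thibon \cite{MNT24} then obtained the following
refinement. Give a plane tree $T$ the weight $a_T$, a product with one factor $a_i$ for
each vertex having $i$ children. Then
\begin{equation}\label{eq:D}
\DD_n=\sum_{|T|=n}a_T\,C_T=\sum_{\lambda\vdash n-1}a_\lambda\,\DD_\lambda,
\qquad a_\lambda=a_0^{\,n-\ell(\lambda)}a_{\lambda_1}a_{\lambda_2}\cdots,
\end{equation}
specializes to the Catalan idempotent, and each $\DD_\lambda$ is, up to a scalar, a
Lie idempotent of the descent algebra. The only earlier proof that we know is theirs.
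It embeds noncommutative symmetric functions in the dual of the noncommutative
Connes-Kreimer algebra, computes a Birkhoff factorisation there by a recursion on
Tamari intervals, and uses the expansion of the $C_T$ on the forest basis of that
algebra.

Our purpose is to prove this theorem by expanding the brackets. We split
$\DD_\lambda$ into smaller sums $L_w$, which need not lie in the descent algebra, but
in which the coefficient of a permutation is a product of $n-1$ factors equal to $0$
or $\pm1$ (Theorem~\ref{th:key}). This formula is proved by an induction whose step is
a telescoping sum. Summing it over the rearrangements of $w$ gives the theorem, together
with the ribbon expansion and the normalising constant (Theorem~\ref{th:main}). The
one fact about free Lie algebras needed in these two proofs is that Lie polynomials
are primitive. The specialization to $D_n(a,b)$ is checked in
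Section~\ref{sec:catalan}. An appendix, on which nothing else depends, recovers the
expansions of the Birkhoff factor given in \cite{MNT24}.

Several ingredients come from earlier work. Signs of partial sums govern the random
walk constructions of \cite{MNT13}, which go back to \'Ecalle. The ribbon expansion
\eqref{eq:main} and the path decomposition of Section~\ref{sec:catalan} are in
\cite{MNT24}. The products in Theorem~\ref{th:key} are, up to conventions, the
coefficients of the Dynkin element which Aguiar and Mahajan \cite[Ch.~14]{AM} attach
to a generic hyperplane, here the one with normal vector $(w_i-1+\frac1n)_i$. Such
elements are known to be Lie elements, and are related to the generalized retarded
products of quantum field theory \cite{NO}. What we add is their PBW expansion for
these particular hyperplanes, which we have not found in the literature, and its
proof. No result of these works is used in the proofs below.

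\section{Admissible bracketings}

\subsection{Signed ribbons}

The field $\KK$ has characteristic $0$, and $\NN=\{0,1,\ldots\}$. We write $\chi(H)=1$
if the statement $H$ holds and $\chi(H)=0$ otherwise. Permutations are written as
words, and $\langle f,\sigma\rangle$ is the coefficient of the word $\sigma$ in $f$.
The descent algebra is spanned by the \emph{signed ribbons}
\begin{equation}
\rho_E=(-1)^{|E|}\sum_{\Des(\sigma)=E}\sigma,\qquad E\subseteq\{1,\ldots,n-1\},
\end{equation}
where $\Des(\sigma)=\{k\mid\sigma_k>\sigma_{k+1}\}$. In the usual notation,
$\rho_E=(-1)^{\ell(I)-1}R_I$, where $I$ is the composition of $n$ with descent set $E$.

For $w\in\NN^n$, put
\begin{equation}
h_k(w)=\sum_{i=1}^k(w_i-1),\qquad E(w)=\{1\le k<n\mid h_k(w)\ge0\},
\end{equation}
and $\rho(w)=\rho_{E(w)}$. Then
\begin{equation}\label{eq:rho}
\langle\rho(w),\sigma\rangle=\prod_{k=1}^{n-1}\bigl(\chi(h_k(w)<0)-\chi(\sigma_k>\sigma_{k+1})\bigr).
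\end{equation}
Indeed, the $k$th factor is $-1$ if $k$ lies in both $E(w)$ and $\Des(\sigma)$, it is
$1$ if $k$ lies in neither, and it is $0$ otherwise.

\subsection{The code of a bracketing}\label{sec:code}

Let $A$ be a set of $n$ positive integers. A bracketing of $A$ is a single letter if
$n=1$, and otherwise a bracket $[P,Q]$ of bracketings of two complementary nonempty
subsets. It is expanded into words by the rule $[P,Q]=PQ-QP$. Admissibility is defined
as in the introduction, and it implies that the last letter of the bracketing is the
greatest one.

The \emph{code} of an admissible bracketing is the map $w$ sending each letter to the
number of closing brackets which immediately follow it. Its values add up to $n-1$.
For any map $w:A\to\ZZ$, let
\begin{equation}
L_w=\text{the sum of the admissible bracketings of $A$ with code $w$}.
\end{equation}
This sum may be empty. When $A=\{1,\ldots,n\}$, we write $w$ as the word
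$w_1\cdots w_n$ of its values.

\medskip
{\footnotesize
For example, the six elements of the PBW basis of $\Lie(4)$ are distributed as follows:
\begin{gather*}
L_{0111}=[[[1,2],3],4],\qquad L_{0021}=[[1,[2,3]],4],\qquad L_{0102}=[[1,2],[3,4]],\\
L_{0012}=[[1,3],[2,4]]+[1,[[2,3],4]],\qquad L_{0003}=[1,[2,[3,4]]].
\end{gather*}
}

The plane tree $T$ which indexes the shape of a bracketing is obtained by rotating the
right branches. A letter gives a single vertex, and the tree of $[P,Q]$ is obtained by
grafting that of $P$ as a new leftmost subtree of the root of that of $Q$. The vertices
of $T$ are thus the letters, its root is the last letter, and by induction the letter
$i$ has $w(i)$ children. Hence $a_T=\prod_i a_{w(i)}$.

For a partition $\lambda$ of $n-1$, let $W_\lambda\subset\NN^n$ be the set of distinct
rearrangements of $\lambda$, padded with zeros to length $n$. The elements defined by
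\eqref{eq:D} are then
\begin{equation}\label{eq:Dlambda}
\DD_\lambda=\sum_{a_T=a_\lambda}C_T=\sum_{w\in W_\lambda}L_w.
\end{equation}
Each admissible bracketing occurs in exactly one $\DD_\lambda$, with coefficient $1$.

\subsection{The expansion of $L_w$}

In the next statement $w$ may be negative on the greatest letter. This saves a
separate case in the induction.

\begin{theorem}\label{th:key}
Let $w:A\to\ZZ$ have sum $n-1$, with $w(i)\ge0$ for $i\ne\max A$. For an ordering
$\sigma=\sigma_1\cdots\sigma_n$ of $A$, set
\[
s_k=\sum_{j=1}^k\bigl(w(\sigma_j)-1\bigr),\qquad d_k=\chi(\sigma_k>\sigma_{k+1}),
\qquad e_k=\chi(s_k<0)-d_k.
\]
Then
\begin{equation}\label{eq:key}
\langle L_w,\sigma\rangle=e_1e_2\cdots e_{n-1}.
\end{equation}
\end{theorem}

\Proof
We use induction on $n$. For $n=1$ both sides are $1$, so let $n\ge2$.

Reversing $\sigma$ multiplies its coefficient in any bracketing by $(-1)^{n-1}$. Since
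$s_n=-1$, it also replaces $s_k$ by $-1-s_{n-k}$ and $d_k$ by $1-d_{n-k}$, hence $e_k$
by $-e_{n-k}$. We may therefore assume that $\min A=\sigma_p$ and $\max A=\sigma_q$
with $p<q$.

Let $[P,Q]$ be admissible. The word $\sigma$ does not occur in $QP$, and it can occur
in $PQ$ only if the letters of $P$ are $\sigma_1,\ldots,\sigma_k$ for some $k$ with
$p\le k<q$. Fix such a $k$. The bracketings $P$ and $Q$ are then arbitrary admissible
bracketings of their sets of letters. The code of $[P,Q]$ is $w$ exactly when the
codes of $P$ and $Q$ are the restrictions of $w$, with $w(\sigma_q)$ lowered by $1$ to
account for the outer bracket.

This requires $s_k=-1$, and in that case both maps satisfy the hypotheses of the
theorem. The partial sums of the first are the $s_j$ with $j\le k$. Those of the second
are $s_j+1$ for $k<j<q$, and $s_j$ for $j\ge q$. Writing $f_j=\chi(s_j<-1)-d_j$, the
induction hypothesis gives
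\begin{equation}
\langle L_w,\sigma\rangle=\sum_{k=p}^{q-1}
(e_1\cdots e_{k-1})\;\chi(s_k=-1)\;(f_{k+1}\cdots f_{q-1})\,(e_q\cdots e_{n-1}).
\end{equation}
As $\chi(s_k=-1)=e_k-f_k$, the sum telescopes:
\begin{equation}
\langle L_w,\sigma\rangle=e_1\cdots e_{n-1}
-(e_1\cdots e_{p-1})(f_p\cdots f_{q-1})(e_q\cdots e_{n-1}).
\end{equation}

The last product is zero. Indeed, suppose that $f_p\ne0$. Since $\sigma_p$ is the least
letter, $d_p=0$, so $s_p\le-2$. As $w(\sigma_p)\ge0$, we get $s_{p-1}\le-1$, and in
particular $p>1$. But then $d_{p-1}=1$, and $e_{p-1}=1-1=0$.
\qed

\medskip
{\footnotesize
For instance, take $w=0012$. For $\sigma=3124$ we have $s=(0,-1,-2,-1)$ and
$e=(-1,1,1)$, and this word does have coefficient $-1$ in $L_{0012}$. For
$\sigma=1324$ we have $e_2=0$: the two bracketings of $L_{0012}$ contain this word
with opposite signs.
}

\section{The multivariate Catalan family}

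\subsection{Lie idempotents indexed by partitions}

Permutations act on words on the right, by
$x_1\cdots x_n\cdot\sigma=x_{\sigma_1}\cdots x_{\sigma_n}$. We take an infinite
alphabet, so that this action is faithful. Let
\begin{equation}
N_\lambda=|W_\lambda|=\frac{n!}{m_0!\,m_1!\,m_2!\cdots},
\end{equation}
where $m_i$ is the multiplicity of $i$ in $\lambda$, and $m_0=n-\ell(\lambda)$.

\begin{theorem}\label{th:main}
For every partition $\lambda$ of $n-1$, the multiplicity-free sum $\DD_\lambda$ of PBW
basis elements belongs to the descent algebra, and is given by
\begin{equation}\label{eq:main}
\DD_\lambda=\sum_{w\in W_\lambda}\rho(w).
\end{equation}
Moreover, $\DD_\lambda/N_\lambda$ is a Lie idempotent. So is $\DD_n/\nu$, for all
values of $a_0,\ldots,a_{n-1}$ such that $\nu=\sum_\lambda N_\lambda a_\lambda$ is
nonzero.
\end{theorem}

\Proof
Comparing \eqref{eq:key} with \eqref{eq:rho}, we find
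\begin{equation}
\langle L_w,\sigma\rangle=\langle\rho(w_{\sigma_1}\cdots w_{\sigma_n}),\sigma\rangle
\qquad(w\in W_\lambda,\ \sigma\in\SG_n).
\end{equation}
For fixed $\sigma$, the map $w\mapsto w_{\sigma_1}\cdots w_{\sigma_n}$ permutes
$W_\lambda$. Summing over $w$ gives \eqref{eq:main}.

The rest is a classical argument (see \cite{Re,NCSF1}). Let $P$ be a homogeneous Lie
polynomial of degree $n$. We claim that $P\cdot\rho_E=P$ for all $E$. This is clear for
$E=\emptyset$. Otherwise, let $(i_1,\ldots,i_r)$, with $r\ge2$, be the composition with
descent set $E$. The element $\sum_{E'\subseteq E}(-1)^{|E'|}\rho_{E'}$ is the sum of
the permutations whose descents lie in $E$. It acts on a word by splitting it in all
ways into complementary subwords of lengths $i_1,\ldots,i_r$ and concatenating them.
This action factors through the component of degree $(i_1,\ldots,i_r)$ of the iterated
coproduct for which the letters are primitive. Since $P$ is primitive, it is sent to
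$0$. As $\sum_{E'\subseteq E}(-1)^{|E'|}=0$, the claim follows by induction on $|E|$.

By \eqref{eq:main}, we now have $P\cdot\DD_\lambda=N_\lambda P$ and
$P\cdot\DD_n=\nu P$. By \eqref{eq:Dlambda}, both $\DD_\lambda$ and $\DD_n$ send every
word to a Lie polynomial. Hence $\DD_\lambda/N_\lambda$ and $\DD_n/\nu$ are projectors
onto the Lie polynomials of degree $n$.
\qed

\medskip
{\footnotesize
For example, the twelve rearrangements of $0012$ give
\begin{align*}
\DD_{(2,1)}&=[[1,[2,3]],4]+[[1,2],[3,4]]+[[1,3],[2,4]]+[1,[[2,3],4]]\\
&=3R_4-R_{31}-R_{22}-R_{13}+R_{211}+R_{121}+R_{112}-3R_{1111},
\end{align*}
and $\frac1{12}\DD_{(2,1)}$ is a Lie idempotent.
}

\subsection{The two-parameter specialization}\label{sec:catalan}

Let $\ca_m(a,b)$ be the Narayana polynomial, that is, the sum of $a^{m-j}b^{j-1}$ over
the Dyck paths of semilength $m$, where $j$ is the number of peaks. For $n\ge2$, encode
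$E\subseteq\{1,\ldots,n-1\}$ by the word of $n-1$ signs which has $-$ at the positions
in $E$ and $+$ elsewhere. Let $n_1,\ldots,n_s$ be the lengths of its maximal blocks of
equal signs, and let $\alpha$ and $\beta$ count its factors ${+}{-}$ and ${-}{+}$. The
unnormalised Catalan idempotent of \cite{MNT13} is
\begin{equation}
D_n(a,b)=\sum_E a^\alpha b^\beta\,\ca_{n_1}(a,b)\cdots\ca_{n_s}(a,b)\,\rho_E.
\end{equation}

\begin{proposition}
For $n\ge2$, setting $a_0=a$ and $a_i=b$ for $i>0$ in $\DD_n$ gives $ab\,D_n(a,b)$.
\end{proposition}

\Proof
By \eqref{eq:main}, the coefficient of $\rho_E$ is the sum of $a^{n-m}b^m$ over the
words $w\in\NN^n$ of sum $n-1$ such that $E(w)=E$, where $m$ is the number of nonzero
letters of $w$. Encode $w$ by the path ${\sf u}^{w_1}{\sf d}\,{\sf u}^{w_2}{\sf d}\cdots
{\sf d}\,{\sf u}^{w_n}$. This is an arbitrary path with $n-1$ up steps $\sf u$ and $n-1$
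down steps $\sf d$, and $m$ counts its maximal runs of up steps.

The $k$th down step ends at height $h_k(w)$, so it lies above the axis exactly when
$k\in E(w)$. Thus $E(w)=E$ means that the path is a concatenation of pieces of
semilengths $n_1,\ldots,n_s$: a Dyck path for each block of $-$, and a Dyck path
reflected in the axis for each block of $+$. If the $i$th Dyck path has $j_i$ peaks,
the $i$th piece has $j_i$ runs of up steps. Two runs merge exactly at the $\alpha$
junctions of type ${+}{-}$, so $m=\sum_i j_i-\alpha$. Since $\sum_i n_i=n-1$ and
$s=\alpha+\beta+1$,
\[
a^{n-m}b^m=ab\cdot a^\alpha b^\beta\prod_{i=1}^s a^{n_i-j_i}b^{j_i-1}.
\]
It remains to sum over the $s$ Dyck paths, which are independent.
\qed

\section{Appendix: the Birkhoff factor}

In \cite{MNT24}, $\DD_n$ arises as the residue of a series $\sigma_a^+$, which is
expanded on ribbons and on plane forests. We derive both expansions here, so that this
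description is covered as well.

\subsection{Expansion on ribbons}

The algebra $\Sym$ of noncommutative symmetric functions \cite{NCSF1} is the direct sum
of the descent algebras, with the convolution product. If $f$ has degree $k$, then
$\langle fg,\tau\rangle=\langle f,\tau'\rangle\langle g,\tau''\rangle$, where $\tau'$
and $\tau''$ are the standardizations of $\tau_1\cdots\tau_k$ and
$\tau_{k+1}\cdots\tau_n$. It is freely generated by the identity permutations $S_n$.

Put $a(z)=\sum_{i\ge0}a_iz^{i-1}$ and $a_w=a_{w_1}\cdots a_{w_n}$, and let
\begin{equation}
\sigma_a=\sum_{n\ge0}a(z)^nS_n=\sum_{n\ge0}\ \sum_{w\in\NN^n}a_wz^{h_n(w)}S_n.
\end{equation}
The Birkhoff factors are the series $\sigma_a^\pm$, equal to $1$ in degree $0$, such
that $\sigma_a^+=\sigma_a^-\sigma_a$, and such that in positive degrees $\sigma_a^+$
contains only negative powers of $z$ and $\sigma_a^-$ only nonnegative ones. These
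conditions determine them degree by degree, in any connected graded algebra.

\begin{proposition}
We have
\begin{equation}\label{eq:birk}
\sigma_a^+=1+\sum_{n\ge1}\ \sum_{w\in\NN^n,\ h_n(w)<0}a_wz^{h_n(w)}\rho(w).
\end{equation}
In particular, the residue of $\sigma_a^+$ at $z=0$ is $\sum_n\DD_n$.
\end{proposition}

\Proof
Let $Z=1-\sum a_wz^{h_n(w)}\rho(w)$, summed over the nonempty words with $h_n(w)\ge0$.
The term of degree $n\ge1$ of $Z\sigma_a$ is
\[
\sum_{w\in\NN^n}a_wz^{h_n(w)}
\Bigl(S_n-\sum_{k=1}^n\chi(h_k(w)\ge0)\,\rho(w_1\cdots w_k)\,S_{n-k}\Bigr).
\]
Fix $w$ and $\tau\in\SG_n$. Let $e_k$ be the $k$th factor of \eqref{eq:rho} for $\tau$,
and let $g_k=\chi(\tau_k<\tau_{k+1})$. For $k<n$, the coefficient of $\tau$ in the $k$th
term of the inner sum is $e_1\cdots e_{k-1}(g_k-e_k)g_{k+1}\cdots g_{n-1}$. These
coefficients telescope to that of $\tau$ in $S_n-\rho(w)$. The expression in
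parentheses is therefore $\chi(h_n(w)<0)\,\rho(w)$, and \eqref{eq:birk} follows by
uniqueness. The residue is given by \eqref{eq:main}.
\qed

\subsection{Expansion on forests}

The dual noncommutative Connes-Kreimer algebra $\Hh_{NCK}^*$ \cite{Foi} has a basis
$X_F$ indexed by plane forests. The coefficient of $X_F$ in $X_{F'}X_{F''}$ counts the
sets of vertices of $F$, closed under taking descendants, on which $F$ induces $F'$
and on whose complement it induces $F''$. One maps $\Sym$ to this algebra by
$S_n\mapsto\sum_{|F|=n}X_F$.

Number the vertices of a forest $F$ in postorder. The set $F_v$ formed by $v$ and its
descendants is then an interval with maximum $v$. We use two standard descriptions.
First, in the Tamari order, $F\le G$ if and only if $G_v\subseteq F_v$ for all $v$
\cite{HT}. Second, recording the number of children of each vertex is a bijection from
the plane forests with $n$ vertices onto the words $w\in\NN^n$ such that $h_k(w)<0$ for
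$1\le k\le n$ (the \L ukasiewicz encoding, read in postorder). If $w$ encodes $G$, then
$a_G=a_w$ and $h_n(w)=-r(G)$, where $r(G)$ is the number of roots.

\begin{proposition}
The coefficient of $X_F$ in $\sigma_a^+$ is $\sum_{G\ge F}a_Gz^{-r(G)}$.
\end{proposition}

\Proof
Write $h_J(w)=\sum_{i\in J}(w_i-1)$, and for $F$ with $n$ vertices set
\[
\psi(F)=\sum_{w\in\NN^n}a_wz^{h_n(w)}\prod_{v}\chi(h_{F_v}(w)<0).
\]
For $n\ge1$ this contains only negative powers of $z$. Right multiplication by
$X_{\bullet\cdots\bullet}$ corresponds to removing a set of roots, so the inverse of
$\sigma_a$ is $\sum_k(-a(z))^kX_{\bullet^k}$. The coefficient of $X_F$ in
$\bigl(\sum_{F'}\psi(F')X_{F'}\bigr)\sigma_a^{-1}$ is thus a sum over the sets $U$ of
roots of $F$:
\begin{multline*}
\sum_U(-a(z))^{|U|}\psi(F\setminus U)\\
=\sum_{w}a_wz^{h_n(w)}\prod_{v\text{ not a root}}\chi(h_{F_v}(w)<0)
\prod_{v\text{ a root}}\bigl(\chi(h_{F_v}(w)<0)-1\bigr).
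\end{multline*}
In a nonzero term, $h_{F_v}(w)\ge0$ for all roots $v$, so $h_n(w)\ge0$. By uniqueness,
$\psi(F)$ is the coefficient of $X_F$ in $\sigma_a^+$.

It remains to see that the words occurring in $\psi(F)$ are those which encode the
forests $G\ge F$. If $w$ encodes $G$, then $h_{G_v}(w)=-1$ for all $v$, so $h_J(w)<0$ for
every nonempty set $J$ closed under descendants in $G$. When $G\ge F$, each $F_v$ is such
a set. Conversely, suppose that $h_{F_v}(w)<0$ for all $v$. Each set $\{1,\ldots,k\}$ is a
disjoint union of sets $F_v$, so $w$ encodes a forest $G$. If some $F_v$ were strictly
contained in $G_v$, then $J=G_v\setminus F_v$ would be a nonempty initial segment of
$G_v$, hence closed under descendants in $G$. This would give
$-1=h_J(w)+h_{F_v}(w)\le-2$. So the intervals $F_v$ and $G_v$, which have the same
maximum, satisfy $G_v\subseteq F_v$.
\qed

\end{document}
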